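\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{The algebraic identities of symmetric Kubo-Ando operator means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the arithmetic and harmonic means are the only symmetric Kubo-Ando means that satisfy an identity, in any number of operator variables, which the geometric mean does not satisfy. We also determine all identities of the geometric mean: they are the consequences of the two-variable laws for midpoints on a segment. This settles, for all identities at once, which of them single out the arithmetic and harmonic means, a question that L.~Moln\'ar studied for particular laws. The proof represents a composition of means by a linear operator pencil and recovers the composition, one layer at a time, from the moments of the pencil. As an application we prove Poloni's conjecture on the symmetries of iterated geometric means, with a necessary correction to its statement, and show that no finite composition of weighted geometric means is symmetric in three or more variables. It also follows that no set of identities characterizes the arithmetic, harmonic and geometric means together, although a single implication does.
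\end{abstract}

\section{Introduction}

The following conventions are in force throughout.
\begin{itemize}
\item $H$ is a complex Hilbert space, and $I$ is the identity operator.
\item $B(H)^{++}$ is the cone of bounded, positive, invertible operators on $H$.
\item Inner products are linear in the first argument, and $\otimes$ is the Hilbert space tensor product.
\item $\var m$ is the variance of a probability measure $m$ on $[0,1]$.
\end{itemize}

By a \emph{mean} we understand a mean in the sense of Kubo and Ando \cite{KA}, restricted to invertible operators. It is an operation of the form
\[
A\rho B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},\qquad A,B\in B(H)^{++},
\]
where the \emph{representing function} $f:(0,\infty)\to(0,\infty)$ is operator monotone and $f(1)=1$. The number $\theta_\rho=f'(1)\in[0,1]$ is the \emph{weight} of $\rho$. Means are monotone in both arguments and satisfy
\begin{equation}\label{congr}
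C^*(A\rho B)C=(C^*AC)\rho(C^*BC)\quad\text{for invertible }C.
\end{equation}
The \emph{adjoint} $A\rho^*B=(A^{-1}\rho B^{-1})^{-1}$ is a mean, represented by $1/f(1/t)$. A mean $\sigma$ is \emph{symmetric} if $A\sigma B=B\sigma A$, that is, if $f(t)=tf(1/t)$. Its weight is then $1/2$.

The examples we need are the weighted geometric means $\#_\theta$, represented by $t^\theta$ with $0<\theta<1$, and the \emph{power means} $\sigma_p$, $-1\le p\le1$, represented by
\[
f_p(t)=\left(\frac{1+t^p}{2}\right)^{1/p}\quad(p\ne0),\qquad f_0(t)=\sqrt t
\]
(see, e.g., \cite{Pa}). The arithmetic, geometric and harmonic means are $\nabla=\sigma_1$, $\#=\sigma_0$ and $!=\sigma_{-1}$.

Moln\'ar \cite{Mo} asked how far these three can be recognized from their algebraic properties. One such property is the \emph{medial law}
\begin{equation}\label{medial}
(A\sigma B)\sigma(C\sigma D)=(A\sigma C)\sigma(B\sigma D).
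\end{equation}
Every power mean satisfies it on numbers, but on operators it singles out $\nabla$ and $!$ \cite{Mo}. For associativity he obtained the following result \cite[Theorems 6 and 8]{Mo}.

\begin{Thm}[L.~Moln\'ar]\label{th:Molnar}
Let $\dim H\ge2$, let $\sigma$ be a symmetric mean represented by $f$, and put $A\diamond B=g(A\sigma B)$ on $B(H)^{++}$, where $g$ is an increasing homeomorphism of $(0,\infty)$. If $\diamond$ is associative, then $\sigma\in\{\nabla,!\}$. If $(A\diamond I)\diamond B=A\diamond(I\diamond B)$ for all $A,B$, and $g\circ f$ is not the identity, then either $\sigma\in\{\nabla,!\}$ or $f(c^2t)\equiv cf(t)$ for some positive $c\neq1$.
\end{Thm}

Had the last alternative forced $\sigma=\#$, this would have been a common characterization of the three means. Grabovsky, Milton and Welters \cite{GMW} showed that it admits infinitely many other solutions, the \emph{Moln\'ar means}, and described all of them.

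A related difficulty arises in the search for a geometric mean of several matrices. Ando, Li and Mathias \cite{ALM} observed that natural compositions of $\#$ fail to be symmetric, and used a limiting process instead. Poloni \cite[Conjecture 1]{Po} conjectured that a composition of $\#$ has only those permutation symmetries that follow formally from $A\#B=B\#A$. Both lines of work lead to the same question.

\begin{Prob}\label{prob}
Which identities can a symmetric mean other than $\nabla$ and $!$ satisfy? In particular, what are the identities of the geometric mean?
\end{Prob}

To state the answer, let $\CF$ be a set of means with weights in $(0,1)$. A \emph{word} over $\CF$ is a letter or an expression $u\rho v$, where $u,v$ are words and $\rho\in\CF$. An equation $w=w'$ between words is an \emph{identity} if it is true whenever the letters are replaced by positive definite matrices of any common size. This is so, in particular, if it is true on $B(H)^{++}$ for one infinite-dimensional $H$. Allowing the constant $I$ in words would add nothing, since by \eqref{congr} it can be replaced by a new letter.

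\begin{Def}[Segment laws]
For a word $z$ with no letters other than $a,b$, define its weight $\theta_z$ by
\[
\theta_a=0,\qquad\theta_b=1,\qquad\theta_{u\rho v}=(1-\theta_\rho)\theta_u+\theta_\rho\theta_v.
\]
A segment law is an equation $z(a,b)=z'(a,b)$ with $\theta_z=\theta_{z'}$. We write $w\sim w'$ if $w$ can be turned into $w'$ in finitely many steps, each replacing a subword $z(u,v)$ by $z'(u,v)$ for some segment law $z=z'$ and some words $u,v$.
\end{Def}

For a single symmetric mean, the segment laws are the two-variable identities of the midpoint operation on an interval. They include $a\sigma a=a$, $a\sigma b=b\sigma a$, and the \emph{balancing law}
\begin{equation}\label{balance}
\big(a\sigma(a\sigma b)\big)\,\sigma\,\big((a\sigma b)\sigma b\big)=a\sigma b.
\end{equation}
Our main result solves Problem \ref{prob}.

\begin{Thm}\label{th:main}
Let $\sigma$ be a symmetric mean.
\begin{itemize}
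\item[(a)] If $\sigma\notin\{\nabla,!\}$ and $w=w'$ is an identity of $\sigma$, then $w\sim w'$.
\item[(b)] If $\sigma$ is a power mean, it satisfies all segment laws. If $\sigma$ satisfies \eqref{balance} on positive numbers, it is a power mean.
\end{itemize}
Consequently, the identities of $\#$ are exactly the equations $w=w'$ with $w\sim w'$, and a symmetric mean that satisfies any other identity is $\nabla$ or $!$.
\end{Thm}

The theorem concerns identities valid in all dimensions, whereas Moln\'ar's results on particular laws need only $\dim H\geq2$. The substance is in part (a). The second assertion of (b) is essentially Aumann's theorem on analytic balanced means \cite{Au}, and we include a short proof. For geometric means with rational weights, the closest earlier result that we know is Jaikin-Zapirain's solution of Baumslag's problem \cite{JZ}, which embeds free $\mathbb Q$-groups in noncommutative power series. It reduces identities between such means to equalities in a free $\mathbb Q$-group. A general mean is not a group word, and our argument is independent of \cite{JZ}.

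In Section \ref{sec:pencil} we attach an operator pencil to each word. In Section \ref{sec:elim} we show that the moments of the pencil determine the word up to $\sim$ (Theorem \ref{th:general}), and deduce Theorem \ref{th:main}. Section \ref{sec:concl} gives a normal form for compositions of geometric means, the proof of Poloni's conjecture (Theorem \ref{th:Poloni}), and a common characterization of $\nabla$, $!$ and $\#$ (Theorem \ref{th:three}).

\section{Representation of words by operator pencils}\label{sec:pencil}

By \cite[Theorem 3.4]{KA}, every mean is an average of the weighted harmonic means $((1-\lambda)A^{-1}+\lambda B^{-1})^{-1}$ with respect to a unique probability measure on $[0,1]$. Applying this to $\rho^*$ gives a probability measure $m_\rho$ such that
\begin{equation}\label{intrep}
(A\rho B)^{-1}=\int_{[0,1]}\big((1-\lambda)A+\lambda B\big)^{-1}dm_\rho(\lambda).
\end{equation}
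Expanding the integrand, we find that $\theta_\rho=\int\lambda\,dm_\rho$ and that, for numbers $s,t$ near $1$,
\begin{equation}\label{taylor}
s\rho t=(1-\theta_\rho)s+\theta_\rho t-(\var m_\rho)\frac{(t-s)^2}{s}+O(|t-s|^3).
\end{equation}

\begin{Def}[Admissible sets]
A set $\CF$ of means is admissible if there is a $\kappa>0$ such that
\[
m_\rho(\{0,1\})=0\quad\text{and}\quad\var m_\rho=\kappa\,\theta_\rho(1-\theta_\rho)\qquad\text{for all }\rho\in\CF.
\]
\end{Def}

For a member of such a set, $0<\theta_\rho<1$ and $m_\rho$ is not a point mass.

\begin{Lem}\label{lem:adm}
The set $\{\#_\theta:0<\theta<1\}$ is admissible. If $\sigma\notin\{\nabla,!\}$ is a symmetric mean, then $\{\sigma\}$ or $\{\sigma^*\}$ is admissible.
\end{Lem}
\begin{proof}
If $f$ represents $\rho$, then \eqref{intrep} and \eqref{taylor} give
\[
m_\rho(\{0\})=\lim_{t\to\infty}\frac1{f(t)},\qquad m_\rho(\{1\})=\lim_{t\to0^+}\frac t{f(t)},\qquad\var m_\rho=-\frac{f''(1)}2.
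\]
The first assertion follows, with $\kappa=1/2$. For a symmetric mean the two limits are equal. If they are positive, then $f$ is bounded, so $f(t)=tf(1/t)\to0$ as $t\to0^+$. The function $1/f(1/t)$ representing $\sigma^*$ is then unbounded. Thus one of $m_\sigma$, $m_{\sigma^*}$ has no mass at the endpoints. Both have positive variance, because neither $\sigma$ nor $\sigma^*$ is $\nabla$.
\end{proof}

Fix an admissible set $\CF$ and its constant $\kappa$. We take the letters of a word to be linear forms on a finite-dimensional real vector space $X$. A word in $n$ independent variables is then a word in the coordinate forms $x_1,\dots,x_n$ of $\R^n$. The next construction is a version of Milton's substitution of one subspace collection into another \cite{Mi}.

\begin{Def}[The pencil of a word]\label{def:pencil}
To each word $w$ we assign a Hilbert space $K_w$, a unit vector $e_w\in K_w$ with orthogonal complement $E_w$, and bounded self-adjoint operators $T_w(x)$ on $K_w$ depending linearly on $x\in X$.

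For a letter $L$, put $K_L=\C$, $e_L=1$ and $T_L(x)=L(x)$. For $w=u\rho v$, let $Q=L^2(m_\rho)$ and put
\[
K_w=Q\oplus(Q\otimes E_u)\oplus(Q\otimes E_v),\qquad e_w=(1,0,0).
\]
Define $V_1:K_w\to Q\otimes K_u$ and $V_2:K_w\to Q\otimes K_v$ by
\[
V_1(q,\alpha,\beta)=\sqrt{1-\lambda}\,q\otimes e_u+\alpha,\qquad V_2(q,\alpha,\beta)=\sqrt\lambda\,q\otimes e_v+\beta,
\]
and set
\begin{equation}\label{rec}
T_w(x)=V_1^*(I\otimes T_u(x))V_1+V_2^*(I\otimes T_v(x))V_2.
\end{equation}
The moments of $w$ are the numbers $\ip{T_w(x^{(1)})\cdots T_w(x^{(r)})e_w}{e_w}$, where $r\geq1$ and $x^{(j)}\in X$. We write $w\approx w'$ if $w$ and $w'$ have the same moments.
\end{Def}

Note that $V_1^*V_1+V_2^*V_2=I$. Since $m_\rho(\{0,1\})=0$, we also have, for $k=(q,\alpha,\beta)$,
\begin{equation}\label{inj}
V_1k\in Q\otimes E_u\ \text{ or }\ V_2k\in Q\otimes E_v\quad\Longrightarrow\quad q=0.
\end{equation}

\begin{Lem}\label{lem:real}
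Let $w$ be a word in the coordinate forms of $\R^n$, and write $T_w(x)=\sum_ix_iT_i$. For $A_1,\dots,A_n\in B(H)^{++}$ the operator $\mathbf T_w=\sum_iT_i\otimes A_i$ is positive and invertible, and
\begin{equation}\label{real}
\ip{w(A_1,\dots,A_n)^{-1}\xi}{\xi}=\ip{\mathbf T_w^{-1}(e_w\otimes\xi)}{e_w\otimes\xi},\qquad\xi\in H.
\end{equation}
If $w=w'$ is an identity between two such words, then $w\approx w'$.
\end{Lem}
\begin{proof}
By \eqref{rec} and induction, $T_i\ge0$ and $\sum_iT_i=I$. Hence $\mathbf T_w$ is positive and invertible. By the variational formula for a Schur complement, \eqref{real} is equivalent to
\begin{equation}\label{min}
\ip{w(A)\xi}{\xi}=\min\{\ip{\mathbf T_wk}{k}:k\in e_w\otimes\xi+E_w\otimes H\},\qquad\xi\in H.
\end{equation}
This is clear for a letter. Let $w=u\rho v$, and write $k=(q,\alpha,\beta)$, where now $q\in Q\otimes H$. Minimize first over $\alpha$ and $\beta$, using \eqref{min} for $u$ and $v$ with the operators $I\otimes A_i$ on $Q\otimes H$. The result is
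\[
\int\big\langle\big((1-\lambda)u(A)+\lambda v(A)\big)q(\lambda),q(\lambda)\big\rangle\,dm_\rho(\lambda).
\]
The remaining constraint is $\int q\,dm_\rho=\xi$. By the same variational formula and \eqref{intrep}, the minimum over $q$ is $\ip{(u(A)\rho\,v(A))\xi}{\xi}$. This proves \eqref{min}.

Now put $A_i=I-\varepsilon Z_i$ with Hermitian matrices $Z_i$. By \eqref{real}, the coefficient of $\varepsilon^r$ in $w(A)^{-1}$ is
\[
\sum_{i_1,\dots,i_r}\ip{T_{i_1}\cdots T_{i_r}e_w}{e_w}\,Z_{i_1}\cdots Z_{i_r}.
\]
If $w=w'$ is an identity, these polynomials for $w$ and $w'$ agree on Hermitian matrices, hence on all complex matrices. Given indices $j_1,\dots,j_r$, let $Z_i$ be the matrix of size $r+1$ whose $(l,l+1)$ entry is $1$ when $j_l=i$ and whose other entries vanish. The $(1,r+1)$ entry of the sum is then $\ip{T_{j_1}\cdots T_{j_r}e_w}{e_w}$. Thus $w\approx w'$.
\end{proof}

The relation between variance and weight passes from $\CF$ to all words in two letters.

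\begin{Lem}\label{lem:var}
If $z$ has no letters other than $a,b$, then $T_z(x)=a(x)(I-R_z)+b(x)R_z$ for a self-adjoint operator $R_z$ satisfying
\[
\ip{R_ze_z}{e_z}=\theta_z,\qquad\|R_ze_z\|^2-\theta_z^2=\kappa\,\theta_z(1-\theta_z).
\]
\end{Lem}
\begin{proof}
The form of $T_z$ follows from \eqref{rec}, and $R_z$ does not depend on which linear forms $a,b$ are. We may therefore take them to be coordinates. By \eqref{real},
\[
z(1,1+h)=\ip{(I+hR_z)^{-1}e_z}{e_z}^{-1}=1+\mu_zh-\nu_zh^2+O(h^3),
\]
where $\mu_z=\ip{R_ze_z}{e_z}$ and $\nu_z=\|R_ze_z\|^2-\mu_z^2$. For $z=u\rho v$ and $\theta=\theta_\rho$, formula \eqref{taylor} gives
\[
\mu_z=(1-\theta)\mu_u+\theta\mu_v,\qquad\nu_z=(1-\theta)\nu_u+\theta\nu_v+\kappa\theta(1-\theta)(\mu_u-\mu_v)^2.
\]
The numbers $\theta_z$ and $\kappa\theta_z(1-\theta_z)$ satisfy the same recursion and agree with $\mu_z$ and $\nu_z$ on letters.
\end{proof}

\section{Recovering a word from its moments}\label{sec:elim}

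We shall shorten the two sides of an identity simultaneously, by collapsing all subwords in a given pair of letters. The first step is to describe the part of $K_w$ belonging to these subwords in terms of the pencil alone.

Fix two linearly independent forms $a,b$ on $X$, and put $X_0=\ker a\cap\ker b$. Call a word \emph{inner} if it has no letters other than $a,b$. Define a closed subspace $K_w^0\subseteq E_w$ by
\[
K_w^0=\begin{cases}
E_w,&w\text{ is inner},\\
\{0\},&w\text{ is a letter other than }a,b,\\
\{0\}\oplus(Q\otimes K_u^0)\oplus(Q\otimes K_v^0),&w=u\rho v\text{ is not inner}.
\end{cases}
\]
Say that $w$ is \emph{in general position} if every set consisting of $a$, $b$ and at most two other letters of $w$ is linearly independent. Subwords inherit this property.

\begin{Lem}\label{lem:kernel}
If $w$ is in general position, then
\[
K_w^0=\{k\in E_w:T_w(x)k=0\text{ for all }x\in X_0\}.
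\]
\end{Lem}
\begin{proof}
For $x\in X_0$, the operator $T_w(x)$ is zero if $w$ is inner. By \eqref{rec} and induction, it vanishes on $K_w^0$ for every $w$. For the reverse inclusion, put
\[
N_w=\{k\in K_w:T_w(x)k\in\C e_w\text{ for all }x\in X_0\},
\]
and let $d(w)$ be the number of distinct letters of $w$ other than $a,b$. We prove two statements by induction on $w$.
\begin{itemize}
\item[(i)] If $d(w)=1$, and $L$ is the additional letter, then $T_w(x)=L(x)C_w$ for $x\in X_0$, where $C_w\ge0$ and $\ker C_w=K_w^0$.
\item[(ii)] If $d(w)\ge2$, then $N_w=K_w^0$.
\end{itemize}
They imply that
\begin{equation}\label{NE}
N_w\cap E_w=K_w^0,
\end{equation}
which proves the lemma. Indeed, \eqref{NE} is immediate unless $d(w)=1$. In that case $L$ is not zero on $X_0$, so each $k\in N_w\cap E_w$ satisfies $\ip{C_wk}{k}=0$ and lies in $\ker C_w$.

(i): For a letter take $C_w=1$. Let $w=u\rho v$, and set $C_z=0$ for inner $z$. By \eqref{rec} we may take
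\[
C_w=V_1^*(I\otimes C_u)V_1+V_2^*(I\otimes C_v)V_2\ge0.
\]
We already know that $K_w^0\subseteq\ker C_w$. If $k=(q,\alpha,\beta)\in\ker C_w$, positivity gives $V_1k\in Q\otimes\ker C_u$ and $V_2k\in Q\otimes\ker C_v$. One of the two subwords is not inner, say $u$. Then $\ker C_u=K_u^0\subseteq E_u$, so $q=0$ by \eqref{inj}. Consequently $\alpha\in Q\otimes K_u^0$ and $\beta\in Q\otimes(E_v\cap\ker C_v)=Q\otimes K_v^0$, as required.

(ii): Let $w=u\rho v$ and $k=(q,\alpha,\beta)\in N_w$. The second component of $T_w(x)k$ is the projection of $(I\otimes T_u(x))V_1k$ onto $Q\otimes E_u$, and the third is given by the corresponding formula for $v$. Both vanish for $x\in X_0$, so
\begin{equation}\label{children}
V_1k\in Q\otimes N_u,\qquad V_2k\in Q\otimes N_v.
\end{equation}
It suffices to show that $q=0$, for then \eqref{children} and \eqref{NE}, applied to $u$ and $v$, give $k\in K_w^0$.

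If $N_u\subseteq E_u$ or $N_v\subseteq E_v$, then $q=0$ by \eqref{inj}. Suppose that neither inclusion holds. By induction $d(u),d(v)\le1$. Hence $d(u)=d(v)=1$, and the additional letters $L$ of $u$ and $L'$ of $v$ are different. The operator $C_u$ maps $N_u$ into $\C e_u$, and its kernel $N_u\cap E_u$ has codimension one in $N_u$. Therefore
\[
C_uh=\gamma\ip{h}{e_u}e_u\quad(h\in N_u)
\]
for some $\gamma\ne0$. By general position there is an $x\in X_0$ with $L(x)=1$ and $L'(x)=0$. For this $x$,
\[
T_w(x)k=V_1^*\big(\gamma\sqrt{1-\lambda}\,q\otimes e_u\big)=\big(\gamma(1-\lambda)q,0,0\big).
\]
Since $k\in N_w$, the function $(1-\lambda)q$ is constant $m_\rho$-almost everywhere. Interchanging the roles of $u$ and $v$ shows that $\lambda q$ is constant too, and hence so is $q$. As $m_\rho$ is not a point mass, $q$ and $\lambda q$ can both be constant only if $q=0$.
\end{proof}

We now adjoin a coordinate $y$ to $X$, regard forms on $X$ as forms on $X\times\R$, and put
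\begin{equation}\label{arc}
L_\theta=(1-\theta)a+\theta b+\theta(1-\theta)y,\qquad0\le\theta\le1.
\end{equation}
Let $\widehat w$ be the word obtained from $w$ by replacing every maximal inner subword $z$ by the single letter $L_{\theta_z}$. The quadratic term in \eqref{arc} will keep the new letters in general position at later stages. The next proposition shows that this term can be recovered from the old pencil because $\kappa>0$.

\begin{Pro}\label{pro:strip}
If $w$ and $w'$ are in general position and $w\approx w'$, then $\widehat w\approx\widehat{w'}$.
\end{Pro}
\begin{proof}
Let $P_w$ be the orthogonal projection onto $K_w^0$. By Definition \ref{def:pencil} and induction, we may identify $K_{\widehat w}$ with $K_w\ominus K_w^0$ and $e_{\widehat w}$ with $e_w$. If $w=u\rho v$ is not inner, the maps $V_1,V_2$ for $\widehat w=\widehat u\rho\widehat v$ are then the restrictions of those for $w$. Choose $x^0\in X$ with $a(x^0)=0$ and $b(x^0)=1$, and put
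\[
M_w(x,y)=T_w(x)+\frac y\kappa\,T_w(x^0)P_wT_w(x^0).
\]
We claim that
\begin{equation}\label{strip}
T_{\widehat w}(x,y)=(I-P_w)M_w(x,y)\big|_{K_{\widehat w}}.
\end{equation}
If $w$ is inner, then $K_{\widehat w}=\C e_w$ and $T_w(x^0)=R_w$. By Lemma \ref{lem:var},
\[
\ip{M_w(x,y)e_w}{e_w}=(1-\theta_w)a(x)+\theta_wb(x)+\frac y\kappa\|P_wR_we_w\|^2=L_{\theta_w}(x,y),
\]
which is \eqref{strip}. For a letter other than $a,b$ we have $P_w=0$, and \eqref{strip} is clear. If $w=u\rho v$ is not inner, the definitions give
\begin{gather*}
V_1P_w=(I\otimes P_u)V_1,\qquad V_2P_w=(I\otimes P_v)V_2,\\
V_1P_wV_1^*=I\otimes P_u,\qquad V_2P_wV_2^*=I\otimes P_v,\qquad V_1P_wV_2^*=0.
\end{gather*}
The second line and \eqref{rec} show that $M_w=V_1^*(I\otimes M_u)V_1+V_2^*(I\otimes M_v)V_2$. By the first line, the compression of this formula to $K_{\widehat w}$ is the recursion \eqref{rec} for $\widehat w$. This proves \eqref{strip} by induction.

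Thus every moment of $\widehat w$ is a linear combination of numbers $\ip{\Pi e_w}{e_w}$, where $\Pi$ is a product of operators $T_w(x)$ and $P_w$, and the same formula gives the corresponding moment of $\widehat{w'}$. Choose a basis $x^{(1)},\dots,x^{(s)}$ of $X_0$, let $F_w$ be the orthogonal projection onto $\C e_w$, and put
\[
\Delta_w=F_w+\sum_{j=1}^sT_w(x^{(j)})^2\geq0.
\]
Lemma \ref{lem:kernel} says that $\ker\Delta_w=K_w^0$. For a small $\varepsilon>0$, chosen to suit both words, $(I-\varepsilon\Delta_w)^N$ is therefore a sequence of contractions converging strongly to $P_w$, and likewise for $w'$. Replace each factor $P_w$ in $\Pi$ by $(I-\varepsilon\Delta_w)^N$ and expand. Each factor $F_w$ splits an inner product into a product of two, so we obtain a polynomial in the moments of $w$. The polynomial is the same for $w'$. Letting $N\to\infty$ finishes the proof.
\end{proof}

To repeat this step we need to control the linear relations among the letters it creates. A \emph{configuration} is a set $\CL$ of linear forms with certain distinguished subsets, called \emph{arcs}, obtained as follows. We start with the coordinate forms of $\R^n$ and no arcs. Then, finitely many times, we choose distinct $a,b\in\CL$ that lie on no common arc, adjoin a coordinate $y$, and add the arc $\{L_\theta:0\le\theta\le1\}$ given by \eqref{arc}. The points $L_\theta$ with $0<\theta<1$ are the \emph{new points} of this extension.

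\begin{Lem}\label{lem:four}
In a configuration, every set of at most four points is linearly independent, unless it consists of four points of one arc.
\end{Lem}
\begin{proof}
This is true initially. Suppose it holds before the extension along $a,b$. Then $a,b,y$ are independent. Since $1-\theta$, $\theta$ and $\theta(1-\theta)$ form a basis of the polynomials of degree at most two, any three points of the new arc are independent.

Consider a linear relation, with nonzero coefficients, among at most four distinct points. If none is new, the induction hypothesis applies. Otherwise, let $r$ of the points lie on the new arc. The coefficient of $y$ vanishes, so $r\ge2$, and the sum of these $r$ terms has the form $\gamma a+\delta b$. If $r=4$ we are done. If $r\le3$, then $(\gamma,\delta)\ne(0,0)$, and we have a nontrivial relation among $a$, $b$ and at most two other old points. By induction $a$ and $b$ lie on an old arc, contrary to their choice.
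\end{proof}

\begin{Thm}\label{th:general}
If $w=w'$ is an identity between words over an admissible set of means, then $w\sim w'$.
\end{Thm}
\begin{proof}
Regard the letters as the coordinate forms of $\R^n$. Replace subwords $x_i\rho x_i$ by $x_i$ until none remain. This changes neither the functions defined by the words nor their classes under $\sim$. Call the resulting words $u,u'$. We shall modify them and the configuration while preserving the following properties.
\begin{itemize}
\item[(1)] The letters of $u,u'$ belong to the configuration, and $u\approx u'$.
\item[(2)] If $L\rho L'$ is a subword of $u$ or $u'$, where $L,L'$ are letters, then $L$ and $L'$ are distinct and lie on no common arc.
\item[(3)] To each letter $L$ of $u,u'$ is assigned a word $\omega(L)$ in $x_1,\dots,x_n$, such that substitution gives $\omega(u)\sim w$ and $\omega(u')\sim w'$.
\end{itemize}
These hold initially, by Lemma \ref{lem:real}, with $\omega(x_i)=x_i$.

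Unless both words are single letters, one of them has a subword $a\rho b$ in which $a,b$ are letters. By (2) we may extend the configuration along $a,b$, and by Lemma \ref{lem:four} both words are in general position with respect to $a,b$. Replace them by $\widehat u$ and $\widehat{u'}$. Proposition \ref{pro:strip} gives (1).

To check (2), observe that a maximal inner subword which is not a letter contains both $a$ and $b$, by (2) for the old words. Its weight lies in $(0,1)$, so it is replaced by a new point. Let $L\rho'L'$ be a subword of $\widehat u$ or $\widehat{u'}$ with $L,L'$ letters. By the maximality of the collapsed subwords, $L$ and $L'$ are not both on the new arc. If one of them is a new point, it lies on no other arc, and (2) follows. If neither is, then $L\rho'L'$ was already a subword, and (2) follows from its earlier validity.

For (3), keep $\omega$ on the old letters. For each new point $L_\theta$ that occurs, choose one collapsed subword $z$ of weight $\theta$ and put $\omega(L_\theta)=z(\omega(a),\omega(b))$. If $z'$ is any other collapsed subword of that weight, in either word, then $z=z'$ is a segment law. Thus (3) is preserved.

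Each step reduces the total number of occurrences of letters, so eventually $u$ and $u'$ are single letters. Their first moments are the linear forms themselves, so (1) gives $u=u'$. By (3), $w\sim\omega(u)=\omega(u')\sim w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a): Inverting all the variables shows that $\sigma$ and $\sigma^*$ satisfy the same identities. They have the same weight, and hence the same segment laws. Apply Lemma \ref{lem:adm} and Theorem \ref{th:general}.

(b): By \eqref{congr}, it is enough to check a segment law when the first variable is $I$. For $\sigma_p$ we have $z(I,B)=((1-\theta_z)I+\theta_zB^p)^{1/p}$, or $B^{\theta_z}$ if $p=0$, and this depends only on $\theta_z$.

For the converse we use, as in \cite{GMW}, the even real analytic function $S(t)=\log f(e^t)-t/2$. It satisfies $S(0)=0$ and
\[
\log(e^s\sigma e^t)=\frac{s+t}2+S(t-s).
\]
With $a=1$ and $b=e^t$, the law \eqref{balance} becomes
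\begin{equation}\label{balS}
S(t)=S(t_+)+S(t_-)+2S\Big(\frac t2+S(t_-)-S(t_+)\Big),\qquad t_\pm=\frac t2\pm S(t).
\end{equation}
The function $S_p$ belonging to $\sigma_p$ satisfies this equation, and $S_p''(0)=p/4$. Since $S''(0)=\frac14-2\var m_\sigma\in[-\frac14,\frac14]$, we can choose $p\in[-1,1]$ with $S_p''(0)=S''(0)$. If $S\ne S_p$, then $S(t)-S_p(t)=\gamma t^k+O(t^{k+1})$ with $\gamma\ne0$ and $k>2$. Subtract the equations \eqref{balS} for $S$ and $S_p$. Corresponding arguments on their right-hand sides are $t/2+O(t^2)$ and differ by $O(t^k)$. As $S_p'(0)=0$, these differences contribute only $O(t^{k+1})$. Hence $\gamma=4\cdot2^{-k}\gamma$, a contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}

Our first consequence is a normal form for compositions of weighted geometric means. Let $G_0=\{x_1,\dots,x_n\}$, with no segments. Form $G_{k+1}$ from $G_k$ by attaching a new segment, by its endpoints, to each unordered pair of distinct points of $G_k$ that do not yet lie on a common segment. Denote the points of the segment with endpoints $u,v$ by
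\[
(u,v;\theta)=(v,u;1-\theta),\qquad0\le\theta\le1,\qquad(u,v;0)=u.
\]
In $G=\bigcup_kG_k$, any two distinct points lie on exactly one segment. Let $\#_\theta$ act on them by affine interpolation, with weight $\theta$, along that segment, and put $g\#_\theta g=g$. Every word $w$ in weighted geometric means then has a value $[w]\in G$.

\begin{Pro}[Normal form]\label{pro:normal}
An equation $w=w'$ between words in weighted geometric means is an identity if and only if $[w]=[w']$.
\end{Pro}
\begin{proof}
The segment laws hold in $G$, so an identity gives $[w]=[w']$ by Lemma \ref{lem:adm} and Theorem \ref{th:general}. Conversely, given $A_1,\dots,A_n\in B(H)^{++}$, define $\varphi:G\to B(H)^{++}$ recursively by $\varphi(x_i)=A_i$ and $\varphi(u,v;\theta)=\varphi(u)\#_\theta\varphi(v)$, where $A\#_0B=A$ and $A\#_1B=B$. Reducing to $A=I$ by \eqref{congr}, one checks that
\[
(A\#_rB)\#_\theta(A\#_sB)=A\#_{(1-\theta)r+\theta s}B,\qquad r,s,\theta\in[0,1].
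\]
Hence $\varphi$ is well defined and respects the operations, and $w(A_1,\dots,A_n)=\varphi([w])$.
\end{proof}

Second, we turn to Poloni's conjecture. As a statement about an arbitrary expression it fails for a trivial reason: $(A\#A)\#B$ is symmetric in $A$ and $B$, but commutativity alone does not show it. The conjecture becomes true once the expression for the function is chosen properly.

\begin{Thm}[Symmetries of iterated geometric means]\label{th:Poloni}
Let $w$ be a word in weighted geometric means in which each of $x_1,\dots,x_n$ occurs. Let $\Gamma$ be the group of permutations of the variables that leave the function $w$ unchanged on positive definite matrices of all sizes.
\begin{itemize}
\item[(a)] The order of $\Gamma$ is a power of two. In particular, $w$ is not symmetric if $n\ge3$.
\item[(b)] If $w$ involves only $\#$, the same function is given by a word $\widetilde w$ in $\#$ which every element of $\Gamma$ changes only by interchanging the two arguments of some occurrences of $\#$.
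\end{itemize}
\end{Thm}
\begin{proof}
Permutations of $G_0$ extend to $G$, carrying segments to segments and respecting the operations. By Proposition \ref{pro:normal}, $\Gamma$ is the stabilizer of $[w]$.

(a): Let $\pi\in\Gamma$ have odd order. Each point of $G\setminus G_0$ is interior to exactly one segment. If $\pi$ fixes such a point, it permutes the two endpoints of that segment, and so fixes both. Descending from $[w]$ in this way, we see that $\pi$ fixes every letter that we reach. The function $\varphi([w])$ depends only on those letters. On numbers, however, $w$ is a product of positive powers of all $n$ variables. Thus all letters are reached, and $\pi$ is the identity. By Cauchy's theorem, no odd prime divides the order of $\Gamma$.

(b): Call a point of $G$ \emph{dyadic} if it is a letter, or an interior point $(u,v;\theta)$ with $u,v$ dyadic and $\theta$ a dyadic rational. Two distinct dyadic points have dyadic parameters on their common segment, and the endpoints of that segment are dyadic. So the dyadic points are closed under $\#$, and $[w]$ is one of them. Define words by $z_0=a$, $z_1=b$ and
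\[
z_\theta=z_{\theta-2^{-k}}\,\#\,z_{\theta+2^{-k}}\quad\text{if }\theta\in(0,1)\text{ is an odd multiple of }2^{-k}.
\]
Then $z_\theta$ has weight $\theta$, and $z_\theta(a,b)$ agrees with $z_{1-\theta}(b,a)$ up to interchanges of arguments. Consequently the rules $W(x_i)=x_i$ and $W(u,v;\theta)=z_\theta(W(u),W(v))$ assign to each dyadic point $g$ a word $W(g)$, well defined up to such interchanges, with $[W(g)]=g$. This assignment commutes with permutations of the letters. Take $\widetilde w=W([w])$.
\end{proof}

Third, Theorem \ref{th:main} shows why a common characterization of the three classical means needs more than identities. Every identity of $\#$ holds for all power means, so \emph{no set of identities has exactly $\nabla$, $!$ and $\#$ as its solutions}. On the other hand, the balancing law excludes every Moln\'ar mean except $\#$. Indeed, the function $S$ of a Moln\'ar mean is periodic \cite{GMW}, while $S_p(t)=p^{-1}\log\cosh(pt/2)$ is unbounded for $p\ne0$.

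Two questions are left open. We do not determine which consequences of the segment laws hold for a given mean outside the power family. Also, Theorem \ref{th:general} applies to many nonsymmetric means, but not to those for which $f(t)$ or $tf(1/t)$ is both bounded and bounded away from zero.

Finally, we show that a single implication gives a common characterization of the kind Moln\'ar sought, with no auxiliary function $g$. The implication is the limited medial property from Lawson and Lim's axioms for symmetric sets with midpoints \cite{LL}. The result is an algebraic relative of P\'alfia's theorem \cite{Pa} that the symmetric means which are midpoint operations of affine connections are the power means.

\begin{Thm}[Characterization of the three classical means]\label{th:three}
Let $\dim H\ge2$. A symmetric mean $\sigma$ is one of $\nabla$, $!$, $\#$ if and only if, for all $A,B,C,D\in B(H)^{++}$,
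\begin{equation}\label{limited}
A\sigma D=B\sigma C\quad\Longrightarrow\quad(A\sigma B)\sigma(C\sigma D)=A\sigma D.
\end{equation}
\end{Thm}
\begin{proof}
($\Rightarrow$): For $\nabla$ and $!$, use \eqref{medial} and symmetry. For $\#$ we may assume, by \eqref{congr}, that $A\#D=B\#C=I$. Then $D=A^{-1}$ and $C=B^{-1}$, so $C\#D=(A\#B)^{-1}$, and the conclusion follows.

($\Leftarrow$): Taking $B=C=A\sigma D$ gives \eqref{balance}, so $\sigma=\sigma_p$ by Theorem \ref{th:main}(b). Suppose that $0<|p|<1$. Since \eqref{limited} passes to the adjoint $\sigma_p^*=\sigma_{-p}$, we may assume $0<p<1$. Let $r(t)=(2-t^p)^{1/p}$ on $J=(0,2^{1/p})$. If $A$ has spectrum in $J$, then $D=r(A)$ solves $A\sigma D=I$, and it is the only solution because $f_p$ is injective. If $B$ also has spectrum in $J$, so does $A\sigma B$, and \eqref{limited} gives
\begin{equation}\label{reflect}
r(A\sigma B)=r(A)\,\sigma\,r(B).
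\end{equation}
By taking direct sums with an identity operator, we may apply this to
\[
A=\begin{pmatrix}a&\varepsilon\\\varepsilon&t\end{pmatrix},\qquad B=\begin{pmatrix}b&0\\0&t\end{pmatrix},
\]
where $a,b,t\in J$, $a\ne b$, and $t$ differs from $a$ and from $c=a\sigma b$. To first order in $\varepsilon$, applying a smooth function to such a matrix multiplies its off-diagonal entry by the divided difference of the function at the diagonal entries. In particular, the off-diagonal entry of $A\sigma B=B^{1/2}f_p(B^{-1/2}AB^{-1/2})B^{1/2}$ is $\varepsilon(c-b)/(a-b)+O(\varepsilon^2)$. Comparing the two sides of \eqref{reflect}, and using $r(a)\sigma r(b)=r(c)$, we obtain
\[
\frac{r(c)-r(t)}{c-t}\cdot\frac{c-b}{a-b}=\frac{r(c)-r(b)}{r(a)-r(b)}\cdot\frac{r(a)-r(t)}{a-t}.
\]
For fixed $a,b$ this says that $(r(c)-r(t))/(r(a)-r(t))$ is a nonzero constant multiple of $(c-t)/(a-t)$. Since $c\ne a$, it follows that $r$ is a M\"obius transformation. But $r$ has a finite limit and an unbounded derivative as $t\to0^+$, which is impossible for such a map. Hence $p\in\{-1,0,1\}$.
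\end{proof}

\end{document}
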